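\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,text={135mm,216mm},centering]{geometry}
\usepackage{amssymb,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Bl}{B\ell}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Polynomial splitting of rho-invariants]{A short proof of the polynomial
splitting of higher-order von Neumann rho-invariants}
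\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~H.~Kim, S.-G.~Kim, and T.~Kim proved that an $n$-solvable knot $K$ has
vanishing von Neumann $\rho$-invariants of order $n$ whenever $K\#J$ is
$n.5$-solvable for a knot $J$ whose Alexander polynomial is coprime to that
of~$K$. We give a short proof, which moves self-annihilating submodules back and
forth across one cobordism between the zero surgeries. It does not use the
$n$-solvability of $K$, so that hypothesis can be dropped. As an application,
concordant knots with coprime Alexander polynomials have vanishing
$\rho$-invariants of every order.
\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{slice} if it bounds a locally flat disk in the 4-ball,
and knots $K$ and $J$ are \emph{concordant} if $K\#-J$ is slice. Connected sum
turns the set of concordance classes into the \emph{knot concordance
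group}~$\cC$. Levine \cite{Levine} analyzed its algebraic quotient by treating
the irreducible factors of the Alexander polynomial separately. How much of this
primary decomposition survives in $\cC$ is not known (see \cite{Cha21}). A basic
test is the following conjecture, stated in \cite{KKK}.

\begin{conjecture}\label{conjecture:splitting}
If $\Delta_K$ and $\Delta_J$ are coprime and $K\#J$ is slice, then $K$ and $J$
are slice.
\end{conjecture}

Several sliceness obstructions are known to behave as the conjecture predicts.
Levine \cite{Levine} showed this for algebraic concordance, S.-G.~Kim
\cite{Kim05} for Casson--Gordon invariants, and S.-G.~Kim and T.~Kim \cite{KK08}
for metabelian $\rho$-invariants. In \cite{KK14} the last result was extended to
higher orders, assuming that higher-order self-annihilating submodules split.

The higher-order obstructions are due to Cochran, Orr, and Teichner
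\cite{COT03}. They filtered $\cC$ by the subgroups $\cF_h$ of
\emph{$h$-solvable} knots,
\[
0\subset\cdots\subset\cF_{n.5}\subset\cF_n\subset\cdots\subset
\cF_{0.5}\subset\cF_0\subset\cC,
\]
and proved that knots in $\cF_{n.5}$ have \emph{vanishing $\rho$-invariants of
order $n$} \cite[Theorem~4.6]{COT03}. These terms are recalled in
Definitions~\ref{definition:solvable} and~\ref{definition:vanishing}. Our purpose
is to give a short proof of the following.

\begin{theorem}\label{theorem:main}
Let $K$ and $J$ be knots with coprime Alexander polynomials, and let $n\ge0$ be
an integer. If $K\#J$ is $n.5$-solvable, then both $K$ and $J$ have vanishing
$\rho$-invariants of order~$n$.
\end{theorem}

With the added hypothesis that $K$ is $n$-solvable, this is the main theorem of
M.~H.~Kim, S.-G.~Kim, and T.~Kim \cite[Theorem~1.1]{KKK}. Without it, the cases
$n=0,1$ follow from \cite{Levine,KK08}, and to our knowledge the cases $n\ge2$
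are new. Since a slice knot is $n.5$-solvable for every $n$, none of these
obstructions can detect a counterexample to
Conjecture~\ref{conjecture:splitting}:

\begin{corollary}\label{corollary:all-orders}
A knot $K$ which is concordant to a knot with Alexander polynomial coprime to
$\Delta_K$ has vanishing $\rho$-invariants of every order.
\end{corollary}

The 2-solvable knots of \cite{COT03,COT04} fail this condition at order 2, so we
recover \cite[Corollary~1.2]{KKK}.

Both the proof in \cite{KKK} and ours start from a cobordism $Z$ between the zero
surgeries on $K$ and~$J$. In \cite{KKK}, one end of $Z$ is capped off by an
$n$-solution $V$ for $J$, which produces an $n$-solution for~$K$. A metabelian
representation of this manifold is altered so as to become abelian on $V$, and is
then lifted by the construction of \cite[Theorem~4.6]{COT03}. Finally, the
$L^2$-signature of $V$ is shown to vanish by bounding the derived length of the
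image of~$\pi_1(V)$.

We replace these steps by a single induction. Consider all representations that
can be reached from an abelian one by crossing $Z$ any number of times, in either
direction. Their $\rho$-invariants vanish, because a crossing only changes the
sign of~$\rho$. Each of them also has a self-annihilating submodule whose lifts
can again be reached: coprimality provides one for the abelian representation,
and each crossing carries it to the other end. The facts about $Z$ that we quote
hold whether or not the polynomials are coprime. We do not use
\cite[Theorem~4.6]{COT03}; in the form stated above, it is the case of
Theorem~\ref{theorem:main} in which $J$ is the unknot.

The two halves of the induction have antecedents. The base case is the splitting
argument of \cite{Levine,Kim05,KK08}, followed by an extension of scalars as
in~\cite{KK14}. At the metabelian level it corresponds to
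\cite[Lemma~3.1]{KKK}. The inductive step is the classical proof that a stably
metabolic form is metabolic (see \cite[Lemma~5.10]{Sheiham}), which Kirk and
Livingston used for Casson--Gordon invariants \cite[Section~3.1]{KL}. The new
point is to combine them by crossing $Z$ repeatedly.

Manifolds are compact and oriented, and $M(K)$ is the zero surgery on~$K$.
Section~\ref{section:background} contains the definitions and the standard facts
about $Z$, and Section~\ref{section:proof} proves Theorem~\ref{theorem:main}.

\section{Solvable knots and the \texorpdfstring{$\rho$}{rho}-invariants of order
\texorpdfstring{$n$}{n}}\label{section:background}

The material of this section comes from \cite{COT03,COT04,CK}.

\subsection{Solvable knots}

We write $G^{(n)}$ for the derived series of a group $G$, with $G^{(0)}=G$.

\begin{definition}\label{definition:solvable}
A knot $K$ is \emph{$n$-solvable} if $M(K)$ bounds a connected spin 4-manifold
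$W$, called an \emph{$n$-solution}, with the following properties. The map
$H_1(M(K))\to H_1(W)$ is an isomorphism, $b_2(W)=2r$, and for $\pi=\pi_1(W)$
there are classes
\[
\ell_1,\dots,\ell_r,d_1,\dots,d_r\in H_2(W;\Z[\pi/\pi^{(n)}])
\]
with equivariant intersections $\ell_i\cdot\ell_j=0$ and
$\ell_i\cdot d_j=\delta_{ij}$. If moreover the $\ell_i$ lift to classes over
$\Z[\pi/\pi^{(n+1)}]$ whose intersections still vanish, then $K$ is
\emph{$n.5$-solvable} and $W$ is an \emph{$n.5$-solution}.
\end{definition}

In \cite{COT03} there is also a condition on self-intersections. Neither it nor
the spin condition plays a role here.

\subsection{The von Neumann \texorpdfstring{$\rho$}{rho}-invariant}

A homomorphism $\phi$ from the fundamental group of a closed 3-manifold $M$ to a
countable group has a real-valued invariant $\rho(M,\phi)$ \cite{CG}. It is
unchanged when $\phi$ is composed with an injection. For the abelianization
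$\epsilon$ of $\pi_1(M(K))$,
\begin{equation}\label{equation:integral}
\rho(M(K),\epsilon)=\int_{S^1}\sigma_K(\omega)\,d\omega,
\end{equation}
where $\sigma_K$ is the Levine--Tristram signature \cite[Section~2]{COT04}. The
function $\sigma_K$ is zero near $1$ and locally constant away from the roots
of~$\Delta_K$. It vanishes away from those roots if $K$ is algebraically slice,
and every $n.5$-solvable knot is algebraically slice \cite[Remark~1.3]{COT03}.

\subsection{Representations to the rationally universal groups}
\label{subsection:representations}

Put $\Gamma_0=\langle t\rangle\cong\Z$ and
$\Gamma_{k+1}=(\cK_k/\cR_k)\rtimes\Gamma_k$. Here $\cK_k$ is the skew field of
fractions of $\Q\Gamma_k$, and $\cR_k\subset\cK_k$ is obtained from $\Q\Gamma_k$
by inverting the nonzero elements of $\Q\Gamma_k^{(1)}$. The group $\Gamma_k$ is
poly-torsion-free-abelian, $\Gamma_k^{(k+1)}$ is trivial, and $\cR_k$ is a left
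and right PID \cite[Section~3]{COT03}. The divisible $\cR_k$-module $\cK_k/\cR_k$
is therefore injective.

Let $Y$ be a connected manifold with an identification $H_1(Y)=\Gamma_0$. By a
\emph{representation of $Y$ to $\Gamma_k$} we mean a homomorphism
$\phi\colon\pi_1(Y)\to\Gamma_k$ whose projection to $\Gamma_0$ is the
abelianization. The \emph{abelian representation} $\epsilon_k$ is the
abelianization followed by the inclusion $\Gamma_0\subset\Gamma_k$. The
constructions below are natural in the principal $\Gamma_k$-bundle defined by
$\phi$, so we identify conjugate representations and omit base points.

The lifts of $\phi$ to $\Gamma_{k+1}$, up to conjugation by $\cK_k/\cR_k$, are
classified naturally in $Y$ by
\[
H^1(Y;\cK_k/\cR_k)=\Hom_{\cR_k}(H_1(Y;\cR_k),\cK_k/\cR_k);
\]
see \cite[Theorem~3.5]{COT03}. The equality holds by injectivity. We call the
elements of this group \emph{characters}. The zero character lifts $\epsilon_k$
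to $\epsilon_{k+1}$.

For a representation $\phi$ of $M=M(K)$ to $\Gamma_k$, put
$\cA(\phi)=H_1(M;\cR_k)$. The Bockstein map and Poincar\'e duality give
bijections
\[
H^1(M;\cK_k/\cR_k)\xrightarrow{\ \beta\ }H^2(M;\cR_k)\cong\cA(\phi).
\]
The character corresponding to $x\in\cA(\phi)$ is written $\Bl(x,-)$. This
defines the \emph{Blanchfield form}, which is nonsingular and hermitian
\cite[Theorem~2.13]{COT03}. We denote by $\phi_x$ the lift of $\phi$ classified
by $\Bl(x,-)$.

For a submodule $S$, let $S^\perp=\{x\mid\Bl(x,S)=0\}$, and call $S$
\emph{self-annihilating} if $S=S^\perp$. For submodules $S$ and $T$ of a module
$A$ carrying a Blanchfield form, or an orthogonal sum of such forms,
\begin{equation}\label{equation:perp}
(S\cap T)^\perp=S^\perp+T^\perp.
\end{equation}
Indeed, by injectivity every character of $A/(S\cap T)$ extends to
$A/S\oplus A/T$.

\subsection{Vanishing \texorpdfstring{$\rho$}{rho}-invariants}

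Write $\phi_{x_0,\dots,x_i}$ for the representation of $M(K)$ to $\Gamma_{i+1}$
obtained by lifting $\epsilon_0$ successively by $x_0,\dots,x_i$.

\begin{definition}[{\cite[Definition~2.2]{KKK}}]\label{definition:vanishing}
A knot $K$ has \emph{vanishing $\rho$-invariants of order $n$} if
$\rho(M(K),\epsilon_0)=0$ and there are self-annihilating submodules
\begin{gather*}
P_0\subset\cA(\epsilon_0),\qquad P_1(x_0)\subset\cA(\phi_{x_0}),\qquad\dots,\\
P_{n-1}(x_0,\dots,x_{n-2})\subset\cA(\phi_{x_0,\dots,x_{n-2}}),
\end{gather*}
given for all $x_0\in P_0$, $x_1\in P_1(x_0)$, and so on, such that
$\rho(M(K),\phi_{x_0,\dots,x_i})=0$ for every such sequence $x_0,\dots,x_i$ with
$0\le i<n$.
\end{definition}

\subsection{The cobordism between the zero surgeries}

\begin{theorem}[Cochran--Kim \cite{CK}]\label{theorem:cobordism}
Suppose that $K\#J$ is $n.5$-solvable. Then $M(K)\sqcup M(J)$ bounds a connected
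4-manifold $Z$ in which the two meridians represent the same generator of
$H_1(Z)\cong\Z$, and the following hold for each representation $\psi$ of $Z$
to~$\Gamma_k$.
\begin{enumerate}
\item If $k\le n$, then $\rho(M(K),\psi)+\rho(M(J),\psi)=0$.
\item If $k<n$, then $H_2(Z;\cK_k)$ has a basis which comes from $H_2(Z;\cR_k)$
and whose intersection matrix is invertible over~$\cR_k$.
\end{enumerate}
\end{theorem}

Here $Z$ is the $n.5$-cylinder of \cite[Proposition~2.7]{CK}, the union of an
$n.5$-solution for $K\#J$ and the standard connected sum cobordism. Part~(1) is
\cite[Theorem~4.2]{CK}. In part~(2), $\psi$ kills $\pi_1(Z)^{(n)}$, so the
$\ell_i$ and $d_i$ give $2r$ classes in $H_2(Z;\cR_k)$ with intersection matrix
$\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$. They form a basis
over $\cK_k$ because $H_2(Z;\cK_k)$ has dimension $2r$
\cite[Proposition~3.4]{CK}.

We say that representations of the two components of $\partial Z$ are
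\emph{adjacent} if they are the restrictions of one representation of~$Z$. The
next lemma is \cite[Theorems~3.6 and~4.4]{COT03} for a manifold with two boundary
components (compare \cite{CHL,Cha14}). We include the usual duality argument.

\begin{lemma}\label{lemma:kernel}
Let $\psi$ be a representation of $Z$ to $\Gamma_k$ with $k<n$, and let $\phi$
and $\phi'$ be its restrictions to the components of $\partial Z$, in either
order. Then
\[
L(\psi):=\Ker\{\cA(\phi)\oplus\cA(\phi')\to H_1(Z;\cR_k)\}
\]
is self-annihilating, and $\phi_x$ is adjacent to $\phi'_{x'}$ for all
$(x,x')\in L(\psi)$.
\end{lemma}

\begin{proof}
We drop the index $k$ and write $L=L(\psi)$. By injectivity, $z\in L^\perp$ if
and only if the character $\Bl(z,-)$ extends over~$Z$. When $z=(x,x')$, an
extension classifies a lift of $\psi$ which restricts to $\phi_x$ and
$\phi'_{x'}$. So it suffices to prove $L^\perp=L$. The diagram
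\[
\begin{CD}
H^1(Z;\cK/\cR) @>{\beta}>> H^2(Z;\cR) @= H_2(Z,\partial Z;\cR)\\
@VVV @VVV @VV{\partial}V\\
H^1(\partial Z;\cK/\cR) @>{\cong}>> H^2(\partial Z;\cR) @= H_1(\partial Z;\cR)
\end{CD}
\]
commutes up to sign, so $L^\perp=\partial(\im\beta)\subset\im\partial=L$.
Conversely, let $u\in H_2(Z,\partial Z;\cR)$. By
Theorem~\ref{theorem:cobordism}(2), we can subtract from $u$ an $\cR$-linear
combination of the basis classes so that it has zero intersection with each of
them. This does not change $\partial u$. Now $u$ vanishes in
$H^2(Z;\cK)=\Hom_{\cK}(H_2(Z;\cK),\cK)$, so $u\in\im\beta$ and
$\partial u\in L^\perp$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

Let $K$, $J$, and $n$ be as in Theorem~\ref{theorem:main}, and fix $Z$ as in
Theorem~\ref{theorem:cobordism}. For $k\le n$, call a representation of $M(K)$ or
$M(J)$ to $\Gamma_k$ \emph{accessible} if a finite chain of adjacencies, possibly
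empty, joins it to the abelian representation of one of the two manifolds.

Every accessible representation has $\rho=0$. By
Theorem~\ref{theorem:cobordism}(1), it is enough to see this for the abelian
ones. Since $K\#J$ is algebraically slice, $\sigma_K=-\sigma_J$ outside a finite
set. The one-sided limits of either function can therefore differ only at a
common root of $\Delta_K$ and $\Delta_J$, and there is none. So both functions
vanish almost everywhere, and \eqref{equation:integral} gives $\rho=0$.

It remains to find the submodules.

\begin{lemma}\label{lemma:key}
If $\phi$ is an accessible representation to $\Gamma_k$ and $k<n$, then
$\cA(\phi)$ has a self-annihilating submodule $P$ such that $\phi_x$ is
accessible for all $x\in P$.
\end{lemma}

\begin{proof}
We fix $k$ and use induction on the length of the chain, treating $M(K)$ and
$M(J)$ together.

Suppose that $\phi$ is abelian; by symmetry, let it be defined on $M(K)$. Apply
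Lemma~\ref{lemma:kernel} to the abelian representations of~$Z$. Write
$a\Delta_K+b\Delta_J=1$ in $\cR_0=\Q[t^{\pm1}]$. Multiplication by $b\Delta_J$
projects $H_1(M(K);\cR_0)\oplus H_1(M(J);\cR_0)$ onto its first summand, so
$L(\epsilon_0)$ is the direct sum of its intersections with the two summands. The
ring $\cR_k$ is torsion-free, hence flat, over $\cR_0$. Thus
$L(\epsilon_k)=L(\epsilon_0)\otimes_{\cR_0}\cR_k$ splits in the same way, say as
$P\oplus P'$. Its annihilator is $P^\perp\oplus P'^\perp$, so $P=P^\perp$. For
$x\in P$ we have $(x,0)\in L(\epsilon_k)$, so $\phi_x$ is adjacent to the abelian
representation $\epsilon_{k+1}$ of $M(J)$.

Now suppose that $\phi$ is adjacent, through a representation $\psi$ of $Z$, to a
representation $\phi'$ with a shorter chain. Let $P'\subset\cA(\phi')$ be given
by the induction hypothesis, write $L=L(\psi)$, and put
\[
P:=\{x\in\cA(\phi)\mid (x,x')\in L\text{ for some }x'\in P'\}.
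\]
For such $x$ and $x'$, the lift $\phi_x$ is adjacent to the accessible
representation $\phi'_{x'}$, so it is accessible. Since $P$ is the projection of
$L\cap(\cA(\phi)\oplus P')$ to $\cA(\phi)$, an element $y$ lies in $P^\perp$ if
and only if
\[
(y,0)\in\bigl(L\cap(\cA(\phi)\oplus P')\bigr)^\perp=L+(0\oplus P').
\]
The equality follows from \eqref{equation:perp}, because $L$ and $P'$ are
self-annihilating. But $(y,0)\in L+(0\oplus P')$ says exactly that $y\in P$.
Hence $P=P^\perp$.
\end{proof}

The representation $\epsilon_0$ of $M(K)$ is accessible. Lemma~\ref{lemma:key}
applied to it gives $P_0$. Applied to $\phi_{x_0}$ for each $x_0\in P_0$, it
gives $P_1(x_0)$, and we continue in this way up to $P_{n-1}$. All the resulting
representations $\phi_{x_0,\dots,x_i}$ are accessible, so their $\rho$-invariants
vanish, as Definition~\ref{definition:vanishing} requires. The same argument
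applies to $J$, and Theorem~\ref{theorem:main} follows.\qed

\end{document}
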